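\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medbreak\noindent{\bf #1}\par\nobreak\smallskip}

\title[The singular set of a harmonic pseudosphere]{How singular is a harmonic pseudosphere?\\ A sharp removability theorem and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A harmonic pseudosphere is the boundary of a bounded open subset of $\R^n$, $n\ge2$, for which the Gauss surface mean value formula holds. Lewis and Vogel proved that a pseudosphere with uniformly bounded $(n-1)$-dimensional density ratios is a sphere. We show that it is enough for the upper density to be finite at each point outside a polar set, with no uniformity. This is optimal in the scale of all Hausdorff measures. Indeed, by a variational construction we obtain non-spherical pseudospheres which are real analytic outside a compact set of Hausdorff dimension $n-2$; in the plane the exceptional set has dimension zero. Hence $n-2$ is exactly the least dimension of the singular set of a non-spherical pseudosphere. The same threshold holds in the surface version of the ``potato'' problem of Aharonov, Schiffer and Zalcman.
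\end{abstract}

\maketitle

\subsection*{Basic notation}
Throughout the paper $n\ge 2$. We write

\smallskip
$H^{n-1}$ := Hausdorff measure, \quad $d\sigma:=dH^{n-1}$, \quad $|\partial D|:=H^{n-1}(\partial D)$

$B(x,r)$ := open ball with center $x$ and radius $r$, \quad $B_r:=B(0,r)$, \quad $\sigma_n:=|\partial B_1|$

$\mathcal H(D)$ := space of the harmonic functions in $D$

$\Gamma$ := fundamental solution of $-\Delta$, \quad $\Gamma(r)$ := its value on $\partial B_r$

$\gamma(r):=r^{n-2}$ if $n\ge3$, \quad $\gamma(r):=1/\log(1/r)$ if $n=2$ \quad ($r>0$ small).

\smallskip\noindent
A \emph{gauge} is a continuous increasing function $h$ with $h(0)=0$, and $H^h$ is the associated Hausdorff measure. A set is \emph{polar} if some superharmonic function on $\R^n$ equals $+\infty$ on it. \emph{Quasi-everywhere} (q.e.) means outside a polar set. We recall that polar sets are $H^{n-1}$-null, and that sets of $\sigma$-finite $H^\gamma$ measure are polar. For these and other classical facts of potential theory we refer to \cite{AG}.

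\section{Introduction and main results}

\subsection{Past and recent history}
By a theorem of Kuran \cite{Kuran}, the solid mean value formula for harmonic functions characterizes the balls, and no regularity is needed. For surface means, regularity is the heart of the problem.

Let $D\subseteq\R^n$ be bounded and open, with $|\partial D|<\infty$, and let $x_0\in D$. As in \cite{CL}, we say that $\partial D$ is a \emph{harmonic pseudosphere centered at $x_0$} if
\begin{equation}\label{e:mvp}
v(x_0)=\fint_{\partial D}v\,d\sigma\qquad\forall\, v\in\mathcal H(D)\cap C(\overline D).
\end{equation}
Pseudospheres other than spheres were found by Keldysh and Lavrentiev \cite{KL} in the plane (see also \cite{DSS}), and by Lewis and Vogel \cite{LV91} in higher dimensions. On the other hand, each of the following conditions forces $\partial D$ to be a sphere.
\begin{itemize}
\item[(i)] $\partial D$ is of class $C^{1,\alpha}$ (Friedman--Littman \cite{FL}), $C^1$ (Fichera \cite{Fichera}) or Lipschitz (Lewis--Vogel \cite{LV92}).
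\item[(ii)] $\partial D$ is $C^1$ near a point closest to $x_0$, with a Dini continuous normal there (Cupini--Lanconelli \cite{CL}). This condition was weakened by Buffoni, Cupini and Lanconelli \cite{BCL}.
\item[(iii)] The density ratios of $\partial D$ are uniformly bounded (Lewis--Vogel \cite{LV02}).
\end{itemize}
We shall use the last result, so we state it precisely. Its stability was proved by Preiss and Toro \cite{PT}.

\medbreak\noindent{\bf Theorem} (Lewis and Vogel \cite{LV02}){\bf .} {\it
Let $D$ be a bounded Dirichlet regular domain whose boundary is a harmonic pseudosphere centered at $x_0$. If
\begin{equation}\label{e:EG}
\sup_{x\in\partial D,\ 0<r<1} r^{1-n}H^{n-1}(\partial D\cap B(x,r))<\infty,
\end{equation}
then $D$ is a ball centered at $x_0$.}
\medbreak

Conditions (i) and (iii) allow no exceptional point. Condition (ii) allows many, but it needs regularity at a prescribed place. This leaves open a basic question:
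\begin{center}
\emph{how large must the set of bad points of a non-spherical pseudosphere be?}
\end{center}
The picture is similar for Serrin's overdetermined problem. There Prajapat \cite{Prajapat} removed one corner or cusp, Figalli and Zhang \cite{FZ} proved rigidity under a uniform bound like \eqref{e:EG}, and Zhang \cite{Zhang} recently gave counterexamples without that bound.

In this paper we answer the question in every dimension.

\subsection{The singular set and our rigidity result}
We count a point as bad only if it is very bad. The \emph{singular set} of $\partial D$ is
\[
\Sigma(\partial D):=\Big\{x\in\partial D:\ \limsup_{r\to0}\,r^{1-n}H^{n-1}(\partial D\cap B(x,r))=\infty\Big\}.
\]
It contains no point near which $\partial D$ is Lipschitz, and it is always $H^{n-1}$-null. It need not be closed, and it can be empty even when \eqref{e:EG} fails.

Deleting from a ball a relatively closed polar set that misses the center does not affect \eqref{e:mvp}. We call a pseudosphere \emph{trivial} if $D$ is obtained in this way from a ball centered at $x_0$. A trivial pseudosphere is a sphere as soon as $D$ is Dirichlet regular, or is the interior of its closure.

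\begin{theorem}\label{t:rigid}
Let $\partial D$ be a harmonic pseudosphere in $\R^n$. If $\Sigma(\partial D)$ is polar, then $\partial D$ is trivial.
\end{theorem}

Thus the uniform bound \eqref{e:EG} can be replaced by pointwise finiteness, and even this may fail on any set of $\sigma$-finite $H^{n-2}$ measure. In particular, arbitrary behavior is allowed along countably many edges of codimension two.

\subsection{On the sharpness of our result}
Since $\Sigma(\partial D)$ is $H^{n-1}$-null, one could hope to remove much larger sets than the polar ones. The next theorem shows that this is impossible in the scale of Hausdorff measures.

\begin{theorem}\label{t:example}
Let $h$ be a gauge with $\liminf_{r\to0}h(r)/\gamma(r)=0$. Let $\Omega'$ and $\Omega_0$ be bounded smooth domains with $x_0\in\Omega'$ and $\overline{\Omega'}\subseteq\Omega_0$. Then there exist a Dirichlet regular domain $D$, with $\Omega'\subseteq D\subseteq\Omega_0$, and a compact set $E\subseteq\partial D$ such that
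\begin{itemize}
\item[(i)] $\partial D$ is a harmonic pseudosphere centered at $x_0$;
\item[(ii)] $\Sigma(\partial D)\subseteq E$ and $H^h(E)=0$;
\item[(iii)] $\partial D\setminus E$ is a real analytic hypersurface with $D$ on one side, apart from a relatively closed set which is empty if $n\le4$ and has dimension at most $n-5$ if $n\ge5$.
\end{itemize}
\end{theorem}

The two theorems fit together exactly.

\begin{corollary}\label{c:sharp}
Let $h$ be a gauge. The implication
\[
H^h(\Sigma(\partial D))=0\quad\Longrightarrow\quad\partial D\ \text{is trivial}
\]
holds for all harmonic pseudospheres in $\R^n$ if and only if $\liminf_{r\to0}h(r)/\gamma(r)>0$. Moreover, the least Hausdorff dimension of the singular set of a nontrivial pseudosphere is $n-2$. It is attained by pseudospheres which are real analytic outside a compact set of that dimension.
\end{corollary}

\begin{proof}
If the lower limit is positive, $H^h$-null sets are $H^\gamma$-null, hence polar, and Theorem \ref{t:rigid} applies. If it is zero, use Theorem \ref{t:example}, choosing $\Omega'$ and $\Omega_0$ so that no ball lies between them. Sets of dimension less than $n-2$ are polar. Finally, a gauge equal to $\gamma(r)/\log(1/r)$ for small $r$ gives a set $E$ of dimension at most $n-2$.
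\end{proof}

We know of no earlier example of a nontrivial pseudosphere that is smooth outside a set of dimension less than $n-1$.

\begin{remark}
The corollary settles the problem for Hausdorff measures. We do not claim that every non-polar compact set contains the singular set of a nontrivial pseudosphere. Also, our construction perforates the domain, and we do not determine the least dimension among pseudospheres homeomorphic to a sphere.
\end{remark}

\subsection{A local regularity theorem, and the method}
Theorem \ref{t:rigid} comes from the following local result, in which no boundary appears.

\begin{theorem}\label{t:lip}
Let $u\ge0$ be subharmonic in an open set $O\subseteq\R^n$. Let $\mu:=\Delta u$ and
\[
\ell(x):=\limsup_{r\to0}\frac1r\fint_{\partial B(x,r)}u\,d\sigma .
\]
If $\ell\in L^\infty(\mu)$ and the set $\{x\in\supp\mu:\ \ell(x)=\infty\}$ is polar, then $u$ is locally Lipschitz continuous in $O$.
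\end{theorem}

$\bullet$ {\sc Rigidity.} Suppose that $u$ is very steep on some ball. Then a fraction $c/\Lambda$ of the mass of $\mu$ lies in balls where $u$ is $\Lambda$ times steeper (Lemma \ref{l:up}). We alternate this step with a passage to smaller balls (Lemma \ref{l:down}), which repays the loss in terms of capacity. There is then enough choice to reach a point with $\ell=\infty$ while avoiding any given polar set. Lemma \ref{l:up} rests on the subharmonicity of $|\nabla u|$, also used in \cite{AC,LV02}. It also uses a modification of $\mu$ where its density is high, in the spirit of Jones and Wolff \cite{JW}.

\medbreak
$\bullet$ {\sc Examples.} We minimize the functional of Alt and Caffarelli \cite{AC} among functions vanishing on an obstacle. Away from the obstacle, the Poisson kernel of the positivity set is constant. So it is enough to make the contact set small and of harmonic measure zero. Our obstacle consists of clouds of tiny grains, each cloud screening the previous one, as in the perforated domains of Cioranescu and Murat \cite{CM}. The grains come from a lacunary conformal map of the kind familiar from Makarov's work \cite{Makarov}.

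\subsection{The surface Aharonov--Schiffer--Zalcman problem}
Suppose that a uniformly charged surface has the exterior potential of a point charge. Must it be a sphere? This is the surface version of a problem solved for solid bodies in \cite{ASZ}. In \cite{CL} it is answered under condition (ii). We obtain the following answer.

\begin{theorem}\label{t:potato}
Let $D\subseteq\R^n$ be bounded and open, with $|\partial D|<\infty$, and let $x_0\in D$. Suppose that, for some constant $c$,
\begin{equation}\label{e:potato}
\int_{\partial D}\Gamma(x-y)\,d\sigma(x)=c\,\Gamma(x_0-y)\qquad\forall\,y\notin\overline D .
\end{equation}
If $D$ is a Lipschitz subgraph near quasi-every point of $\partial D$, then $D$ is a ball centered at $x_0$ minus a polar set. The conclusion may fail if the exceptional points form a compact set of dimension $n-2$.
\end{theorem}

The paper is organized as follows. Section \ref{s:lip} contains the proof of Theorem \ref{t:lip}. From it we deduce Theorems \ref{t:rigid} and \ref{t:potato} in Section \ref{s:rigid}. Theorem \ref{t:example} is proved in Section \ref{s:example}, and the grain used there is constructed in the Appendix.

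\section{Proof of Theorem \ref{t:lip}}\label{s:lip}

Dividing $u$ by a constant, we assume that $\ell\le1$ $\mu$-a.e. We call $y$ \emph{typical} if $y\in\supp\mu$ and $\ell(y)\le1$. In this section $c$ and $C$ denote positive constants depending only on $n$, and $N:=n+2$.

\step{STEP 1. Good pairs.}
Let $U(x,r)$ be the mean of $u$ on $\partial B(x,r)$. The Riesz formula reads
\begin{equation}\label{e:riesz}
U(x,r)-u(x)=\int_0^r\frac{\mu(B(x,s))}{\sigma_ns^{n-1}}\,ds=\int\big(\Gamma(x-y)-\Gamma(r)\big)_+\,d\mu(y).
\end{equation}
So $U(x,\cdot)$ is continuous and nondecreasing, and it is positive if $x\in\supp\mu$. Since $u\ge0$, the Poisson formula and \eqref{e:riesz} give
\begin{equation}\label{e:basic}
\sup_{\overline{B(x,r)}}u\le C_0\,U(x,2r),\qquad \mu(B(x,r))\le C_0\,r^{n-2}\,U(x,2r),
\end{equation}
with $C_0=C_0(n)\ge1$.

We say that $(x,r)$ is a \emph{good pair} if $x\in\supp\mu$, $\overline{B(x,100r)}\subseteq O$, and
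\[
U(x,r/4)\le\tfrac12\,U(x,r),\qquad U(x,100r)\le100^{N+1}\,U(x,r).
\]
Its \emph{height} is $t:=U(x,r)$ and its \emph{slope} is $\lambda:=t/r$. By \eqref{e:riesz} and \eqref{e:basic}, there is $M=M(n)\ge1$ such that every good pair satisfies
\begin{equation}\label{e:good}
\sup_{B(x,50r)}u\le Mt,\qquad \frac{t\,r^{n-2}}M\le\mu(B(x,r))\le\mu(B(x,50r))\le Mt\,r^{n-2}.
\end{equation}
To \emph{normalize} a good pair means to replace $u$ by $u(x+r\,\cdot)/t$. The pair becomes $(0,1)$ with height $1$, all slopes are divided by $\lambda$, and $\ell\le1/\lambda$ at the typical points.

Good pairs will be produced by the following observation, which is immediate from the definition.

\begin{remark}\label{r:max}
Let $y\in\supp\mu$ and $\overline{B(y,r_1)}\subseteq O$. Let $\varphi>0$ be such that $\varphi(s)s^{-1/2}$ is nondecreasing and $\varphi(s)s^{-N-1}$ is nonincreasing. If $U(y,\cdot)/\varphi$ attains its maximum over $]0,r_1]$ at a point $r\le r_1/100$, then $(y,r)$ is good.
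\end{remark}

\step{STEP 2. An inequality for smooth subharmonic functions.}

\begin{lemma}\label{l:smooth}
Let $w\in C^\infty(B_3)$ satisfy $0\le w\le M$, $\Delta w\ge0$ and $\int_{B_{3/2}}\Delta w\,dx\ge1/M$. Then
\[
\mathcal E(w):=\int_{B_2}\big(w\,\Delta w+|\nabla w|\,\Delta w+w\,|\nabla\Delta w|\big)\,dx\ \ge\ c.
\]
\end{lemma}

\begin{proof}
Let $0<\tau<1$. Let $G$ be the function with $G(0)=0$ and $G'(s)=(1-s/\tau)_+$, and put $g:=G(w)$. Then $g$ is locally $C^{1,1}$, $0\le g\le\min\{w,\tau\}$, and
\[
\Delta g=G'(w)\,\Delta w-\tau^{-1}|\nabla w|^2\,1_{\{w<\tau\}}\quad\text{a.e.}
\]
Hence, for every $\chi\in C_c^\infty(B_3)$,
\begin{equation}\label{e:flux}
\frac1\tau\int_{\{w<\tau\}}\chi\,|\nabla w|^2=\int\chi\,G'(w)\,\Delta w-\int g\,\Delta\chi .
\end{equation}
Since $w$ is subharmonic and $0\le w\le M$, the integrals of $\Delta w$ and of $|\nabla w|^2$ over $B_{5/2}$ are at most $C$. Taking in \eqref{e:flux} a cutoff supported in $B_{5/2}$ and equal to $1$ on $B_2$, we get
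\begin{equation}\label{e:upper}
\int_{B_2\cap\{w<\tau\}}|\nabla w|^2\le C\tau .
\end{equation}
Now fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{3/2}$. As $G'(w)\ge1-w/\tau$, identity \eqref{e:flux} also gives
\begin{equation}\label{e:lower}
\frac1\tau\int_{\{w<\tau\}}\psi\,|\nabla w|^2\ge\frac1M-\frac{\mathcal E(w)}\tau-C\tau .
\end{equation}

Next, test Kato's inequality $\Delta|\nabla w|\ge-|\nabla\Delta w|$ with $\psi g\ge0$:
\[
-\int\psi g\,|\nabla\Delta w|\le\int|\nabla w|\,\big(\psi\,\Delta g+2\nabla\psi\cdot\nabla g+g\,\Delta\psi\big).
\]
Using $|\nabla g|\le|\nabla w|1_{\{w<\tau\}}$ and \eqref{e:upper}, we obtain
\begin{equation}\label{e:cubic}
\frac1\tau\int_{\{w<\tau\}}\psi\,|\nabla w|^3\le\mathcal E(w)+C\tau .
\end{equation}
Suppose that $\tau$ is small and $\mathcal E(w)\le\tau/(4M)$. Then the right-hand side of \eqref{e:lower} is at least $1/(2M)$. By H\"older's inequality, the left-hand side of \eqref{e:cubic} is at least $c\,\tau^{1/2}$. Thus $c\,\tau^{1/2}\le C\tau$, which is false for a suitable $\tau=\tau(n)$. For that $\tau$ we have $\mathcal E(w)>\tau/(4M)$.
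\end{proof}

\step{STEP 3. Raising the slope.}

\begin{lemma}\label{l:up}
There is $\lambda_0=\lambda_0(n)\ge1$ with the following property. Let $(x,r)$ be a good pair with height $t$ and slope $\lambda\ge\lambda_0$, and let $\Lambda\ge100M$. Then there is a Borel set $X\subseteq B(x,3r)$ with
\[
\mu(X)\ge c\,\Lambda^{-1}\,t\,r^{n-2}
\]
such that each $y\in X$ is the center of a good pair with radius at most $r/100$, height at most $Mt$ and slope at least $\Lambda\lambda$.
\end{lemma}

\begin{proof}
Normalize the pair and put $\Lambda':=2C_0\Lambda$. For $y\in B_{50}$ and $0<\varepsilon<1/20$ define
\[
\bar u(y):=\sup_{z\in B_{50}}\big(u(z)-\Lambda'|y-z|\big),\qquad
\rho(y):=\varepsilon+\frac{\bar u(y)}{10\Lambda'} .
\]
Then $0\le u\le\bar u\le M$ and $\bar u$ is $\Lambda'$-Lipschitz. Hence $\rho$ is $\frac1{10}$-Lipschitz and $\varepsilon\le\rho\le\frac1{10}$. For $y\in B_3$,
\begin{equation}\label{e:m}
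m(y):=\sup_{B(y,10\rho(y))}u\ \le\ \bar u(y)+10\Lambda'\rho(y)\ \le\ 20\Lambda'\rho(y).
\end{equation}

We now spread the mass at $y$ over the ball $B(y,\rho(y))$. Let $\phi\in C_c^\infty(B_1)$ be radial and nonnegative, with integral $1$. Put $\phi_s:=s^{-n}\phi(\cdot/s)$ and $k_s:=\Gamma-\Gamma*\phi_s$, so that $0\le k_s\le(\Gamma-\Gamma(s))_+$. Define, for $z\in B_4$,
\[
w(z):=u(z)+\int_{B_5}k_{\rho(y)}(z-y)\,d\mu(y).
\]
Then
\begin{equation}\label{e:Dw}
\Delta w(z)=\int_{B_5}\phi_{\rho(y)}(z-y)\,d\mu(y),
\end{equation}
so $w$ is smooth and subharmonic in $B_4$. Only points $y$ with $|z-y|<\rho(y)$ contribute to these integrals, and for them $\rho(z)/2\le\rho(y)\le2\rho(z)$. Therefore, by \eqref{e:riesz} and \eqref{e:basic},
\[
0\le w(z)\le U(z,2\rho(z)),\qquad 0\le\Delta w(z)\le C\rho(z)^{-2}\,U(z,4\rho(z)).
\]
In particular $w\le M$. Also $\int_{B_{3/2}}\Delta w\ge\mu(B_1)\ge1/M$, so Lemma \ref{l:smooth} applies.

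Let $y\in B_3$. On $B(y,2\rho(y))$ the last display gives $w\le m(y)$ and $\Delta w\le Cm(y)/\rho(y)^2$. By the interior gradient estimate, $|\nabla w|\le Cm(y)/\rho(y)$ on $B(y,\rho(y))$. Inserting \eqref{e:Dw} in $\mathcal E(w)$ and using Fubini's theorem, we find
\[
c\le\mathcal E(w)\le C\int_{B_3}\frac{m(y)}{\rho(y)}\,d\mu(y).
\]
Let $\varepsilon\to0$. The integrand is at most $20\Lambda'$, by \eqref{e:m}. At a typical point with $\bar u(y)=0$ we have $\rho(y)=\varepsilon$, so by \eqref{e:basic} the upper limit of the integrand is at most $C/\lambda$. Let $X$ be the set of the typical points of $B_3$ where $\bar u>0$. By Fatou's lemma and \eqref{e:good},
\[
c\le C\Lambda\,\mu(X)+C/\lambda .
\]
If $\lambda_0$ is large enough, this gives $\mu(X)\ge c/\Lambda$.

Finally, let $y\in X$. There is $z$ with $u(z)>\Lambda'|y-z|$, and $z\ne y$ because $u(y)=0$. Then $s:=2|y-z|\le1$, and $U(y,s)>\Lambda s$ by \eqref{e:basic}. Since $\ell(y)\le1/\lambda<\Lambda$, the function $s\mapsto U(y,s)/s$ attains its maximum over $]0,1]$ at some point $r_y$. The maximum exceeds $\Lambda$, so $r_y\le M/\Lambda\le1/100$. By Remark \ref{r:max}, $(y,r_y)$ is the required pair.
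\end{proof}

\step{STEP 4. Lowering the height.}

\begin{lemma}\label{l:down}
For every $K=2^j$, $j\in\mathbb N$, there is $\varepsilon_K>0$, depending only on $n$ and $K$, with the following property. Let $(x,r)$ be a good pair with height $t$ and slope $\lambda$. Then there is a Borel set $X\subseteq B(x,r)$ with
\[
\mu(X)\ge\frac{t\,r^{n-2}}{2M}
\]
such that each $y\in X$ is the center of a good pair with radius at most $r/(100K)$, height at most $t/K$ and slope at least $\varepsilon_K\lambda$.
\end{lemma}

\begin{proof}
Normalize the pair. Let $0<\beta<200^{-N-1}$, to be fixed, and put $t_0:=\beta K^{-2}$. We discard two kinds of points.

First, let $Y:=\{y\in B_1:\ U(y,1/K)\le t_0\}$. Cover $Y$ by at most $CK^n$ balls of radius $1/(2K)$ centered in $Y$. By \eqref{e:basic}, each of them has mass at most $CK^{2-n}t_0$. Hence $\mu(Y)\le C\beta$.

Second, for $s\in\{1,\frac12,\frac14,\dots\}$ put $\eta=\eta_s:=\beta s^{1/N}$ and
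\[
Y_s:=\{y\in B_1:\ U(y,\eta s)\le\eta^N\,U(y,s)\}.
\]
If $y\in Y_s$, then by \eqref{e:riesz}
\[
\tfrac12\,U(y,s)\le U(y,s)-U(y,\eta s)\le\frac{s\,\mu(B(y,s))}{\sigma_n(\eta s)^{n-1}} .
\]
Together with \eqref{e:basic}, this yields
\[
\mu(B(y,\eta s/2))\le C(\eta s)^{n-2}\eta^N\,U(y,s)\le C\eta^{N-1}\mu(B(y,s)).
\]
Sum this over a maximal $(\eta s/2)$-separated subset of $Y_s$. The small balls cover $Y_s$, and the large ones have overlap at most $C\eta^{-n}$. Since $N-1-n=1$, we get $\mu(Y_s)\le C\eta_s\,\mu(B_2)$. Therefore $\sum_s\mu(Y_s)\le C\beta$.

Let $X$ be the set of the typical points of $B_1$ which lie neither in $Y$ nor in any $Y_s$. We fix $\beta=\beta(n)$ so small that $\mu(X)\ge1/(2M)$.

Let $y\in X$. Since $U(y,0+)=0$ and $y\notin Y$, there is a smallest dyadic $s$ with $U(y,s)>t_0$, and $s\le1/K$. With $\eta=\eta_s$, put
\[
\varphi(\tau):=\max\Big\{\Big(\frac\tau{\eta s}\Big)^{1/2},\Big(\frac\tau{\eta s}\Big)^{N+1}\Big\}.
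\]
As $y$ is typical, $U(y,\tau)/\varphi(\tau)\to0$ when $\tau\to0$. So this quotient attains its maximum over $]0,s]$ at some point $r_y$. Since $y\notin Y_s$,
\begin{equation}\label{e:maxq}
\frac{U(y,r_y)}{\varphi(r_y)}\ge U(y,\eta s)>\eta^N\,U(y,s).
\end{equation}
On $[s/200,s]$ the quotient is at most $(200\eta)^{N+1}U(y,s)<\eta^NU(y,s)$. Hence $r_y<s/200$, and $(y,r_y)$ is good by Remark \ref{r:max}. Its height is at most $U(y,s/2)\le t_0\le1/K$. Finally, $\varphi(\tau)\ge\tau/(\eta s)$, so \eqref{e:maxq} gives
\[
\frac{U(y,r_y)}{r_y}\ge\frac{\eta^{N-1}t_0}{s}\ge\beta^{N-1}t_0=:\varepsilon_K .\qedhere
\]
\end{proof}

\step{STEP 5. Choosing a pair at which a potential stays small.}
Let $\nu\ge0$ be a finite measure with compact support. We set
\[
R(x,r):=r^{2-n}\,\nu(B(x,10r)),\qquad I(y,r):=\int_0^{5r}\frac{\nu(B(y,s))}{s^{n-1}}\,ds .
\]

\begin{lemma}\label{l:choice}
Let $(x,r)$ be a good pair with height $t$. Let $X\subseteq B(x,3r)$ be a Borel set with $\mu(X)\ge\theta\,t\,r^{n-2}$, where $\theta>0$. Suppose that each $y\in X$ is the center of a good pair $(y,r_y)$ with $r_y\le r/100$ and height $t_y$. Then there is $y\in X$ such that
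\[
I(y,r)\le\frac C\theta\,R(x,r),\qquad R(y,r_y)\le\frac C\theta\,\frac{t_y}t\,R(x,r).
\]
\end{lemma}

\begin{proof}
Let $\nu'$ be the restriction of $\nu$ to $B(x,10r)$, and let $\|\nu'\|=r^{n-2}R(x,r)$ be its mass. By Fubini's theorem, \eqref{e:riesz} and \eqref{e:good},
\[
\int_XI(y,r)\,d\mu(y)\le\sigma_n\int U(z,5r)\,d\nu'(z)\le Ct\,\|\nu'\| .
\]
So the first inequality holds outside a subset of $X$ of mass at most $\mu(X)/3$.

The centered maximal function of $\nu'$ with respect to $\mu$ satisfies the weak $(1,1)$ inequality with a dimensional constant \cite[Theorem 2.19]{Mattila}. Hence, outside another subset of mass at most $\mu(X)/3$,
\[
\nu(B(y,10r_y))\le C\,\frac{\|\nu'\|}{\mu(X)}\,\mu(B(y,10r_y))\le C\,\frac{R(x,r)}{\theta t}\,t_y\,r_y^{n-2}.
\]
In the last inequality we used \eqref{e:good} for the pair $(y,r_y)$.
\end{proof}

\step{STEP 6. The iteration.}
Let $K$ be a large power of $2$, to be fixed. Let $(x,r)$ be a good pair with height $t$ and slope $\lambda\ge\lambda_0/\varepsilon_K$, and write $R:=R(x,r)$.

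Lemmas \ref{l:down} and \ref{l:choice} give a good pair $(x',r')$ with height $t'$ and slope $\lambda'\ge\lambda_0$. We have $t'/t\le1/K$, and also $t'/t=(\lambda'/\lambda)(r'/r)\le\lambda'/(K\lambda)$. Therefore
\[
I(x',r)\le CR,\qquad R(x',r')\le\frac CK\min\Big\{1,\frac{\lambda'}\lambda\Big\}R .
\]
Now apply Lemmas \ref{l:up} and \ref{l:choice} to $(x',r')$, with $\Lambda:=100M\max\{1,\lambda/\lambda'\}$. We get a good pair $(x'',r'')$ with slope at least $\Lambda\lambda'\ge2\lambda$, such that
\[
I(x'',r')+R(x'',r'')\le C\Lambda\,R(x',r')\le\frac CK\,R .
\]
The constant $C$ does not depend on $K$. We fix $K=K(n)$ so that $C/K\le1/2$.

We have doubled the slope and halved $R$, and we can repeat the procedure. This produces good pairs $(x_k,r_k)$, $k\ge1$, starting from $(x,r)$, whose slopes tend to infinity and such that
\[
|x_{k+1}-x_k|\le3r_k,\qquad r_{k+1}\le\frac{r_k}{100},\qquad\sum_kI(x_{k+1},r_k)<\infty .
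\]
The centers converge to a point $x_*\in\supp\mu$, and $|x_*-x_k|\le4r_k$. By \eqref{e:basic}, $U(x_k,r_k)\le C_0U(x_*,10r_k)$, so $\ell(x_*)=\infty$. Moreover, $B(x_*,s)\subseteq B(x_{k+1},5s)$ for $s\ge r_{k+1}$. Hence
\[
\int_0^{r}\frac{\nu(B(x_*,s))}{s^{n-1}}\,ds\le C\sum_kI(x_{k+1},r_k)<\infty ,
\]
which means that $(\Gamma*\nu)(x_*)<\infty$.

\step{STEP 7. Conclusion.}
Suppose that a good pair $(x,r)$ has slope at least $\lambda_0/\varepsilon_K$. The set $\{y\in\supp\mu\cap B(x,5r):\ \ell(y)=\infty\}$ is bounded and polar. So there is a finite measure $\nu\ge0$ with compact support such that $\Gamma*\nu=\infty$ on this set. With this $\nu$, the point $x_*$ of Step 6 gives a contradiction. Thus \emph{all good pairs have slope less than $\lambda_0/\varepsilon_K$}.

Fix a compact set $O'\subseteq O$ and $0<r_0<\dist(O',\partial O)/2$. We claim that $U(x,r)/r$ is bounded for $x\in O'\cap\supp\mu$ and $r\le r_0$. If not, the quotient is arbitrarily large for some $x$ and some $r$, and $r$ is necessarily small. Choose a typical point $y\in B(x,r)$. By \eqref{e:basic}, $U(y,4r)/(4r)$ is also arbitrarily large. Since $u$ is locally bounded, the maximum of $U(y,s)/s$ over $]0,r_0]$ is attained at a point $s\le r_0/100$. Remark \ref{r:max} then gives a good pair of arbitrarily large slope, a contradiction.

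By the claim and \eqref{e:basic}, near each point of $\supp\mu$ the function $u$ is bounded by a constant times the distance from $\supp\mu$. Since $u$ is harmonic off $\supp\mu$, the interior gradient estimate shows that $u$ is locally Lipschitz continuous. \qed

\section{Proof of Theorems \ref{t:rigid} and \ref{t:potato}}\label{s:rigid}

Let $D$ be bounded and open, with $|\partial D|<\infty$, and let $x_0\in D$. Let $\mu$ be the restriction of $H^{n-1}$ to $\partial D$, and put
\begin{equation}\label{e:u}
u:=|\partial D|\,\Gamma(\cdot-x_0)-\Gamma*\mu .
\end{equation}
This function is superharmonic in $D$. It is subharmonic in $\R^n\setminus\{x_0\}$, where $\Delta u=\mu$.

We use two classical facts \cite{AG}. A finite measure with compact support, whose potential is finite almost everywhere with respect to itself, is an increasing limit of measures with continuous potentials. Every non-polar Borel set contains the compact support of a nonzero measure with continuous potential.

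\begin{proposition}\label{p:rigid}
If $u=0$ q.e.\ in $\R^n\setminus D$ and $\Sigma(\partial D)$ is polar, then $D$ is a ball centered at $x_0$ minus a polar set.
\end{proposition}

\begin{proof}
Let $Z$ be the polar set $\{x\notin D:\ u(x)\ne0\}$. Then $\mu(Z)=0$, and $Z\subseteq\partial D$ because $u$ is harmonic off $\overline D$.

We first show that $u\ge0$. After a dilation, $\Gamma(x-y)>0$ for $x,y\in\overline D$. Choose measures $\mu_k\uparrow\mu$ with continuous potentials, and define $u_k$ by \eqref{e:u} with $\Gamma*\mu_k$ in place of $\Gamma*\mu$. Then $u_k\downarrow u$ on $\overline D$. Each $u_k$ is superharmonic in $D$, continuous near $\partial D$, and nonnegative q.e.\ on $\partial D$. By the minimum principle, $u_k\ge0$ in $D$. Hence $u\ge0$ a.e.\ in $\R^n$, and then everywhere by subharmonicity.

At $\mu$-a.e.\ point $x$ we have $u(x)=0$, and the upper density of $\mu$ is bounded by a dimensional constant \cite[Theorem 6.2]{Mattila}. By \eqref{e:riesz}, $\ell\in L^\infty(\mu)$. By the same formula, a point of $\supp\mu$ with $\ell=\infty$ belongs to $\Sigma(\partial D)\cup Z$. So Theorem \ref{t:lip} applies, and $u$ is locally Lipschitz continuous in $\R^n\setminus\{x_0\}$. It follows that $u=0$ on $\supp\mu$. By \eqref{e:basic}, $\mu$ satisfies the growth bound \eqref{e:EG}.

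Let $D^*:=\{u>0\}$. This is a bounded open set contained in $D\cup Z$, and $u$ is harmonic in $D^*\setminus\{x_0\}$. By the maximum principle $D^*$ is connected, and $u/|\partial D|$ is its Green function with pole $x_0$. This function vanishes continuously on $\partial D^*$. Hence $D^*$ is Dirichlet regular, and its harmonic measure at $x_0$ is $\mu/|\partial D|$. In particular $\mu$ is carried by $\partial D^*$.

If $u$ vanishes at a point of $D$, then it vanishes nearby, by the minimum principle. Thus $\partial D^*\subseteq\partial D$, and $\mu$ is the restriction of $H^{n-1}$ to $\partial D^*$. By the theorem of Lewis and Vogel, $D^*$ is a ball centered at $x_0$.

Finally, suppose that $D$ has a point outside $\overline{D^*}$. The outward radial half-lines issuing from a neighborhood of that point all meet $\partial D$. This gives $\mu(\R^n\setminus\overline{D^*})>0$, which is false. Hence $D^*\setminus Z\subseteq D\subseteq D^*$.
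\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $\nu\ge0$ be a measure with compact support in $\R^n\setminus D$ and continuous potential. Then $\Gamma*\nu\in\mathcal H(D)\cap C(\overline D)$, so \eqref{e:mvp} and Fubini's theorem give $\int u\,d\nu=0$. Therefore the Borel sets $\{u>0\}\setminus D$ and $\{u<0\}\setminus D$ are polar, and Proposition \ref{p:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:potato}]
Letting $|y|\to\infty$ in \eqref{e:potato}, we get $c=|\partial D|$. So $u=0$ off $\overline D$. Suppose that $D$ is a Lipschitz subgraph near $x\in\partial D$. Then $x\notin\Sigma(\partial D)$, $u$ is continuous at $x$, and $x$ is a limit of points outside $\overline D$. Hence $u(x)=0$, and Proposition \ref{p:rigid} applies. The last assertion follows from Theorem \ref{t:example}, with the gauge used for Corollary \ref{c:sharp}, since \eqref{e:mvp} implies \eqref{e:potato}.
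\end{proof}

\section{Proof of Theorem \ref{t:example}}\label{s:example}

Replacing $h(r)$ by $h(r)+r^{n-1}$, we may assume that $h(r)\ge r^{n-1}$.

\subsection{The minimum problem}\label{ss:min}
Let $f_1\in C_c^\infty(\Omega')$ be nonnegative, with integral $1$, radial about $x_0$, and supported in a ball centered at $x_0$ and contained in $\Omega'$. Put $f:=af_1$, with $a>0$ to be chosen, and $r_0:=\frac12\dist(\supp f,\partial\Omega')$.

Let $\Omega$ be any open set with $\overline{\Omega'}\subseteq\Omega\subseteq\Omega_0$. By the direct method, the functional
\[
J(v):=\int\big(|\nabla v|^2-2fv+1_{\{v>0\}}\big)\,dx
\]
has a minimizer $u\ge0$ in $H_0^1(\Omega)$, which we extend by zero. Comparison with $(u-\varepsilon\psi)_+$, where $\psi\ge0$ is a test function, shows that $-\Delta u\le f$ in $\R^n$.

We claim that, if $a$ is large in terms of $\Omega'$ and $f_1$ only, then
\begin{equation}\label{e:inside}
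u>0\quad\text{and}\quad-\Delta u=f\qquad\text{in }\Omega'.
\end{equation}
Let $v$ solve $-\Delta v=f$ in $\Omega'$, with $v=u$ outside $\Omega'$, and put $\delta:=\dist(\cdot,\partial\Omega')$. By Hopf's lemma, $v\ge ca\delta$ in $\Omega'$. Minimality and Hardy's inequality give
\[
|\Omega'\cap\{u=0\}|\ge\int_{\Omega'}|\nabla(u-v)|^2\ge c\int_{\Omega'}\frac{(u-v)^2}{\delta^2}\ge c\,a^2\,|\Omega'\cap\{u=0\}| ,
\]
where the constants depend on $\Omega'$ and $f_1$. For large $a$ all these terms vanish, so $u=v$. We fix such a value of $a$.

In $\Omega\setminus\supp f$ the function $u$ is a local minimizer of the Alt--Caffarelli functional $\int\big(|\nabla v|^2+1_{\{v>0\}}\big)$. We use the following known facts; see also \cite{Velichkov}.

\begin{itemize}
\item[(A)] In $\Omega\setminus\supp f$, $u$ is locally Lipschitz continuous, and $\Delta u$ is the restriction of $H^{n-1}$ to $\partial\{u>0\}$ \cite{AC}.
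\item[(B)] There, $\partial\{u>0\}$ is a real analytic hypersurface with $\{u>0\}$ on one side, apart from a relatively closed set. This set is empty if $n\le4$ and has dimension at most $n-5$ otherwise \cite{AC,KN,GWeiss,JS}.
\item[(C)] There is $c_0=c_0(n)>0$ such that $\sup_{B(x,r)}u\ge c_0r$ whenever $x\in\supp u$ and $B(x,r)\cap\supp f=\emptyset$. See \cite[Lemma 3.4]{AC} and \cite[Chapter 4]{Velichkov}.
\end{itemize}
The proof of (C) uses only competitors $v$ with $0\le v\le u$, and these remain in $H_0^1(\Omega)$. So (C) also holds at points $x\in\partial\Omega$. This is what will let us locate the contact set.

\subsection{The grain}
The next lemma is proved in the Appendix.

\begin{lemma}\label{l:grain}
There exist $b,p\in\,]0,1[$, a compact set $P$ with $B_b\subseteq P\subseteq B_1$ and Dirichlet regular complement, and a Borel set $P_0\subseteq\partial P$, with these properties.
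\begin{itemize}
\item[(a)] If $v\ge0$ is continuous and subharmonic in $B_3$ and vanishes on $P$, then
\[
\liminf_{r\to0}\ r^{-1}\sup_{B(x,r)}v=0\qquad\forall\,x\in P_0 .
\]
\item[(b)] From any point of $\partial B_2$, Brownian motion has probability at least $p$ of leaving $B_3\setminus P$ through $P_0$.
\end{itemize}
\end{lemma}

\subsection{The obstacle}
We construct Dirichlet regular open sets $\Omega_0\supseteq\Omega_1\supseteq\cdots$ and compact sets $F_0\supseteq F_1\supseteq\cdots$. The set $\Omega_0$ is given. We take for $F_0$ a compact neighborhood of $\partial\Omega_0$ disjoint from $\overline{\Omega'}$.

Let $G_k\in C(\R^n)$ solve $-\Delta G_k=f$ in $\Omega_k$ and vanish outside $\Omega_k$. The set where contact is still possible at stage $k$ is
\[
N_k:=\Big\{x\notin\Omega_k:\ \sup_{B(x,r)}G_k\ge c_0r\quad\forall\,r\in\,]0,r_0]\Big\}.
\]
It is a compact subset of $\partial\Omega_k$. Consider Brownian motion started at $x_0$. Let $q_k$ be the probability that it leaves $\Omega_k$ through $N_k$. Let $\pi_k$ be the probability that it meets $F_k$ no later than it leaves $\Omega_k$.

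Assume that $N_k$ lies in the interior of $F_k$; this holds for $k=0$. Choose $d\in\,]0,r_0]$ so small that $V:=\{\dist(\cdot,N_k)<2d\}$ has the following properties:
\begin{itemize}
\item $\overline V\subseteq F_k$, and $G_k\le2^{-k}$ on $V$;
\item the probability of meeting $\overline V$ no later than leaving $\Omega_k$ is at most $q_k+2^{-k}$.
\end{itemize}
The second requirement can be met because, as $d\to0$, these events decrease to the event of leaving $\Omega_k$ through $N_k$. Put
\[
A:=\{\dist(\cdot,N_k)\le d\}\cap\{G_k\ge c_0d/2\}.
\]
This is a compact subset of $V\cap\Omega_k$. Fix $\delta>0$ such that the closed $3\delta$-neighborhood of $A$ lies in $V\cap\Omega_k$.

We fill a neighborhood of $A$ with grains. Let $\rho\to0$ along a sequence for which $h(4\rho)/\gamma(\rho)\to0$, and define $l$ by $l^n:=\sqrt{h(4\rho)\gamma(\rho)}$. Then $l\to0$ and $l\ge\rho^{1-1/n}$, and
\begin{equation}\label{e:balance}
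\frac{l^n}{\gamma(\rho)}=\frac{h(4\rho)}{l^n}\longrightarrow0 .
\end{equation}
Let $Q_j$ be the cubes of a grid of side $l$ which meet the $\delta$-neighborhood of $A$, and let $z_j$ be their centers. There are $O(l^{-n})$ of them, and possibly none. For small $\rho$, the balls $B(z_j,3\rho)$ are disjoint and contained in $V\cap\Omega_k$. We define
\[
\Omega_{k+1}:=\Omega_k\setminus\bigcup_j(z_j+\rho P),\qquad F_{k+1}:=\bigcup_j\overline{B(z_j,2\rho)} .
\]
The function $G_{k+1}$ vanishes on $B(z_j,b\rho)$. Integrating along the rays from $z_j$ and using the Cauchy--Schwarz inequality, we get
\[
\int_{Q_j}G_{k+1}^2\le C\,\frac{l^n}{\gamma(\rho)}\int_{Q_j}|\nabla G_{k+1}|^2 .
\]
Also $\int|\nabla G_{k+1}|^2=\int fG_{k+1}\le\int fG_0$. Since $G_{k+1}$ is subharmonic in $V$, the sub-mean value inequality on balls of radius $\delta$ and \eqref{e:balance} show that $G_{k+1}\to0$ uniformly on $A$ as $\rho\to0$. So we can fix $\rho\le2^{-k}$ such that
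\begin{equation}\label{e:cloud}
G_{k+1}\le\frac{c_0d}2\quad\text{on }A,\qquad\sum_jh(4\rho)\le2^{-k}.
\end{equation}

Since $G_{k+1}\le G_k$, the first inequality in \eqref{e:cloud} holds on the whole $d$-neighborhood of $N_k$. Hence no point of $N_k$ belongs to $N_{k+1}$. No other point outside $\Omega_k$ does either, again because $G_{k+1}\le G_k$. Thus
\begin{equation}\label{e:screen}
N_{k+1}\subseteq\bigcup_j(z_j+\rho P)\subseteq\Omega_k .
\end{equation}
In particular $N_{k+1}$ lies in the interior of $F_{k+1}$, and the induction can continue.

\subsection{The probability of reaching the last cloud}
Since $F_{k+1}\subseteq V$, we have $\pi_{k+1}\le q_k+2^{-k}$.

By \eqref{e:screen}, a path which leaves $\Omega_{k+1}$ through $N_{k+1}$ must first reach one of the spheres $\partial B(z_j,2\rho)$. From there, by Lemma \ref{l:grain}(b), it has probability at least $p$ of leaving $\Omega_{k+1}$ through $z_j+\rho P_0$. This set is disjoint from $N_{k+1}$, by Lemma \ref{l:grain}(a). The strong Markov property gives $q_{k+1}\le(1-p)\pi_{k+1}$. Therefore $\pi_{k+1}\le(1-p)\pi_k+2^{-k}$ for $k\ge1$, and
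\begin{equation}\label{e:pi}
\lim_{k\to\infty}\pi_k=0 .
\end{equation}

\subsection{Conclusion}
Let $F:=\bigcap_kF_k$. By \eqref{e:cloud}, $H^h(F)=0$, and so $H^{n-1}(F)=0$. Put
\[
\Omega:=\bigcup_k(\Omega_k\setminus F_{k+1})=\Big(\bigcap_k\Omega_k\Big)\setminus F .
\]
The two expressions agree because all the grains removed from $\Omega_k$ at later stages lie in $F_{k+1}$. So $\Omega$ is open, and it contains $\overline{\Omega'}$. Let $u$ be a minimizer of $J$ in $H_0^1(\Omega)$.

Since $u\in H_0^1(\Omega_k)$ and $-\Delta u\le f$, we have $u\le G_k$ for every $k$. Recall that $G_k$ vanishes continuously outside $\Omega_k$, and that $G_k\le2^{-k}$ in a neighborhood of $F$. Together with (A) and \eqref{e:inside}, this shows that $u$ is continuous in $\R^n$ and vanishes outside $\Omega$. We define
\[
D:=\{u>0\},\qquad E:=\partial D\setminus\Omega .
\]
Then $\Omega'\subseteq D\subseteq\Omega_0$ and $-\Delta u=f$ in $D$. By the maximum principle, each component of $D$ meets $\supp f$, so $D$ is connected. The function $u$ is the Green potential of $f$ in $D$, and it is a barrier at every boundary point. Hence $D$ is Dirichlet regular. Let $\omega$ be its harmonic measure at $x_0$. As $f$ is radial about $x_0$,
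\begin{equation}\label{e:bal}
\Delta u=a\,\omega-f\qquad\text{in }\R^n .
\end{equation}

We claim that $E\subseteq F$. Otherwise some $x\in E$ lies outside $\Omega_k$ for some $k$. By (C), $\sup_{B(x,r)}G_{k+1}\ge\sup_{B(x,r)}u\ge c_0r$ for all $r\le r_0$. Thus $x\in N_{k+1}$, which contradicts \eqref{e:screen}.

It follows that $H^h(E)=H^{n-1}(E)=0$. Since $D\subseteq\Omega_k$ and $E\subseteq F_k$, we also have $\omega(E)\le\pi_k$ for every $k$. So $\omega(E)=0$ by \eqref{e:pi}. On $\partial D\setminus E$ we have $a\,\omega=H^{n-1}$, by (A) and \eqref{e:bal}. Therefore $a\,\omega$ is the restriction of $H^{n-1}$ to the whole of $\partial D$. This gives $|\partial D|=a$ and \eqref{e:mvp}, which proves (i).

Near each point of $\partial D\setminus E$ the function $u$ is Lipschitz continuous. By \eqref{e:basic}, such a point is not in $\Sigma(\partial D)$, and (ii) follows. Finally, (iii) is (B). \qed

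\section{Appendix}

\subsection{A planar set}
For complex $z$ with $|z|>1$, define $\Phi(z)=z+O(1/z)$ by
\[
\Phi'(z)=\exp\Big(\frac1{10}\sum_{k\ge1}z^{-2^k}\Big).
\]
The right-hand side is even, so $\Phi$ is single valued. We have
\[
(|z|^2-1)\,\Big|\frac{z\,\Phi''(z)}{\Phi'(z)}\Big|\le\frac{|z|^2-1}{10}\sum_{k\ge1}2^k|z|^{-2^k}\le\frac4{10}.
\]
Becker's criterion \cite{Becker} says that, when this quantity is bounded by a constant less than $1$, $\Phi$ is univalent and extends to a quasiconformal homeomorphism of the plane. Let $S$ be the image of the closed unit disk under the extension. Put $g:=\log|\Phi^{-1}|$ outside $S$, and $g:=0$ on $S$.

For $1<|z|<2$ we have $\sum_k|z|^{-2^k}\le C+\log_2\frac1{|z|-1}$. Hence $|\Phi'(z)|\le C(|z|-1)^{-1/4}$, and therefore
\begin{equation}\label{e:gradg}
|\nabla g|\ge c\,g^{1/4}\qquad\text{on }\{0<g<1/4\}.
\end{equation}

Let $\xi=e^{i\theta}$ and $s_m:=2^{-m}$. Then
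\[
\log|\Phi'((1+s_m)\xi)|=\frac1{10}\sum_{k\le m}\cos(2^k\theta)+O(1).
\]
Let $\Xi$ be the Borel set of the points $\xi$ for which this sequence is unbounded above. By the law of the iterated logarithm for lacunary series \cite{MWeiss}, $\Xi$ has full measure in the circle.

By quasisymmetry and Koebe's theorem, $\Phi(B(\xi,s_m))$ contains the disk with center $\Phi(\xi)$ and radius $r_m:=c\,s_m|\Phi'((1+s_m)\xi)|$. On this disk $g\le s_m$, and $r_m\to0$. Consequently
\begin{equation}\label{e:flat}
\liminf_{r\to0}\ r^{-1}\sup_{B(\Phi(\xi),r)}g=0\qquad\forall\,\xi\in\Xi .
\end{equation}

\subsection{Proof of Lemma \ref{l:grain}}
Write $x=(x',x'')\in\R^2\times\R^{n-2}$; if $n=2$ the second factor is absent. Put
\[
P:=S\times\{|x''|\le1\},\qquad P_0:=\Phi(\Xi)\times\{|x''|<1/2\}.
\]
The set $P$ has positive lower Lebesgue density at each of its points, so its complement is Dirichlet regular. We choose the origin and the unit of length of the lemma so that the origin is interior to $P$, and the set $\{g\le1/4\}\times\{|x''|\le1\}$ lies in $B_1$. Below we keep the coordinates $(x',x'')$.

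To prove (a), let $y=(y',y'')\in P_0$. On $W:=\{0<g<1/4\}\times\{|x''-y''|<1/2\}$ consider
\[
\Psi(x):=L\big(g(x')-g(x')^{3/2}\big)+|x''-y''|^2 .
\]
By \eqref{e:gradg}, if $L\ge2$ is large enough,
\[
\Delta\Psi=-\tfrac34L\,g^{-1/2}|\nabla g|^2+2(n-2)\le0\qquad\text{in }W.
\]
On $\partial W\cap P$ we have $v=0\le\Psi$, and on the rest of $\partial W$ we have $\Psi\ge1/4$. By the maximum principle, $v\le4(\sup_{\overline W}v)\,\Psi$ in $W$. Hence, for small $r$,
\[
\sup_{B(y,r)}v\le C_v\Big(\sup_{B(y',r)}g+r^2\Big),
\]
and (a) follows from \eqref{e:flat}.

To prove (b), start Brownian motion at a point $(x',0)$, with $x'\notin S$ close to $S$. With positive probability it reaches $S\times\R^{n-2}$ before $g$ reaches $1/4$ and before $|x''|$ reaches $1/2$. Its first two coordinates form a planar Brownian motion. By conformal invariance, this almost surely first meets $S$ at a point of $\Phi(\Xi)$. So the probability of leaving $B_3\setminus P$ through $P_0$ is positive at the starting point. This probability is a harmonic function on the connected set $B_3\setminus P$. Therefore it has a positive minimum on $\partial B_2$. \qed

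\end{document}
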